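# Radion Stability and the Friedmann Equation in a Warped Codimension-two Braneworld

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the linear stability of the de Sitter solutions of the AdS soliton braneworld, allowing any number of bulk scalars with full backreaction. The number of axisymmetric tachyons is shown to equal the index of an explicit Schrödinger-type form, plus one if the Hubble rate decreases with the 3-brane tension. Every turning point of the Friedmann equation carries an exactly massless mode. For nonnegative 3-brane tension, the absence of axisymmetric tachyons excludes all other tachyons. Without bulk scalars we obtain a necessary and sufficient stability condition in closed form. If the extra matter on the 4-brane has pressure $p_\theta=(\alpha-1)\rho$, stable solutions exist for every $\alpha>1$. Contrary to earlier estimates, a Goldberger-Wise field coupled to the 4-brane cannot stabilize any solution with $\alpha\le1$, nor any strongly warped AdS throat with $\alpha<5$. The $\rho^2$ correction to the Friedmann equation vanishes for all scalar potentials, and the leading slow-roll consistency relation is the standard one.

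## I. INTRODUCTION

The cosmology of a braneworld depends on whether its extra dimensions are stable. In the Randall-Sundrum model [1] stability is usually provided by a Goldberger-Wise (GW) scalar [2]. Stability conditions are known for flat branes [3], and inflating branes are known to develop a tachyon when the Hubble rate $H$ is large [4].

The closest six-dimensional analog is the AdS soliton [5], with a 3-brane at its tip and a 4-brane cutting off the throat. The 4-brane carries matter whose density scales as the power $-\alpha$ of its circumference. Burgess, Cline, Constable and Firouzjahi [6] studied the axisymmetric modes of the static, strongly warped solutions. They found the radion to be massive for $\alpha>5$, massless for $\alpha=5$ and tachyonic for $\alpha<5$.

Chen, Cline and Kanno [7] showed that $H^2$, as a function of the 3-brane tension $\tau_3$, turns back on itself. For $\alpha=6$ they found numerically that the radion becomes tachyonic at the turning point. With a GW field they neglected the scalar fluctuation and the backreaction in the stability analysis, and the coincidence was only approximate. They also concluded that the GW field stabilizes $\alpha<5$, and that the inflationary consistency relation can be strongly violated.

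The sharpest related result we know of is due to Kinoshita, Sendouda and Mukohyama [8], for a different 6D model supported by flux (see also [9]). They derived a first law for the de Sitter entropy and showed analytically that a massless mode appears at the turning point. The sign of the lowest mass squared elsewhere was found numerically, except in the unwarped limit. Turning-point arguments [10] locate changes of stability, but do not by themselves count the unstable modes.

Here we count them, for arbitrary scalar potentials and at any $H$. The method is to compare two ways of imposing the gravitational constraints. One is the linearized form of the warp factor constraint in Douglas's effective potential [11]. The other is the reduction used by Whiting and York for black holes in a cavity [12]. We show that the two give quadratic forms of equal index. The first controls the mass spectrum, and the second can be evaluated explicitly.

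Section II describes the model, and section III derives the Friedmann equation. Section IV contains the main results: the counting formula (35), its extension to all modes, the exact criterion (40), and the bounds (42) and (43) on GW stabilization. Section V treats inflation and section VI concludes. Appendix A supplies details of the derivations, and appendix B lists the symbols.

## II. THE MODEL

We set the 6D gravitational constant to one and work on one side of the $Z_2$-symmetric 4-brane. The action is

$$S=\int\! d^6x\sqrt{-\mathcal G}\left[\tfrac12\mathcal R-\tfrac12(\nabla\phi)^2-V(\phi)\right]+\int\! d^5x\sqrt{-\tilde g}\left[\mathcal K-\tfrac12\sigma\right]-\tau_3\int\! d^4x\sqrt{-g}. \tag{1}$$

Here $V$ includes the bulk cosmological constant and $\mathcal K$ is the extrinsic curvature. The field $\phi$ may have several components, and products of fields are contracted. As in [7], $\phi$ does not couple to the 3-brane. The energy density of a 4-brane of circumference $2\pi L$ is

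$$\sigma=T_4(\phi)+\tau_4(\phi)L^{-\alpha},\qquad \tau_4>0,\quad\alpha>0. \tag{2}$$

Modes that depend on the angle $\theta$ require a local description of this matter. We use the perfect-fluid one: $L$ in (2) stands for $|\nabla\Theta|^{-1}$, where $\Theta$ is a 4-brane field equal to $\theta$ in the background.

### A. Bulk equations of motion

The line element is

$$ds^2=W^2g_{\mu\nu}dx^\mu dx^\nu+N^2dy^2+L^2d\theta^2,\qquad 0\le y\le Y, \tag{3}$$

where $g_{\mu\nu}$ is de Sitter space with $h\equiv H^2\ge0$. We define

$$u=\frac{W'}{W},\quad v=\frac{L'}{L},\quad w=v-u,\quad p=3u+v,\quad \Omega=W^4L,\quad T=\tfrac12\phi'^2-6u^2-4uv,$$

together with $U=L\sigma/2$ and $\beta=1-\tau_3/2\pi>0$. Then $S=-2\pi\int d^4x\sqrt{-g}\,I$, with

$$I=\int_0^Y\! dy\left[\frac{\Omega T}{N}+NL\,(W^4V-6hW^2)\right]+W^4U\big|_Y-\beta W^4\big|_0. \tag{4}$$

We normalize the background by $N=1$ and $W(0)=1$, and write $P=W(Y)$ for the warp factor. The field equations are the vanishing of

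$$\begin{aligned}
E_g&=p'+6u^2+3uv+v^2-3h/W^2+\tfrac12\phi'^2+V,\\
E_\theta&=4u'+10u^2-6h/W^2+\tfrac12\phi'^2+V,\\
E_y&=V-6h/W^2-T,\\
E_\phi&=V_\phi-\Omega^{-1}(\Omega\phi')'.
\end{aligned} \tag{5}$$

They imply

$$u'=uw-\tfrac14\phi'^2,\qquad (\Omega w)'=-3hW^2L,\qquad (\Omega u)'=-\tfrac12\Omega T. \tag{6}$$

We assume throughout that $V<6h/W^2$ along the solution, which holds whenever $V<0$. Then $u'(0)>0$, and $u>0$ for $y>0$. Hence $\psi\equiv\phi'/u=d\phi/d\ln W$ is smooth on $[0,Y]$.

### B. Jump conditions

At the 3-brane, $L=u=\phi'=0$ and $L'=\beta$. At the 4-brane,

$$p=U/L,\qquad 4u=U_L,\qquad L\phi'=-U_\phi, \tag{7}$$

so that

$$w=\tfrac12\alpha\tau_4L^{-\alpha}>0,\qquad LU_{LL}=(\alpha-1)w\qquad (y=Y). \tag{8}$$

The 4D Planck mass is $M^2=2\pi\int W^2L\,dy$. Three combinations will recur:

$$e=\frac{\Omega w|_Y}{\beta}=1-\frac{3H^2M^2}{2\pi\beta},\qquad \eta=\frac{3h}{u'(0)},\qquad \Delta=\frac vu\bigg|_Y-\frac4{\alpha-1}. \tag{9}$$

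The second expression for $e$ follows from (6), and $0<e\le1$.

### C. Background solution

Without scalars, and with unit AdS radius ($V=-10$), the solution is

$$W'^2=W^2+h-\frac{1+h}{W^3},\qquad L=\frac{2\beta}{\Gamma}W',\qquad \Gamma\equiv5+3h. \tag{10}$$

Thus $\eta=6h/\Gamma$ and $1-e=\eta(P^3-1)/3$.

In the rest of this section and in section III B, $u,v,w,L$ are evaluated at the 4-brane. The jump conditions give $w$ by (8), and

$$u=\tfrac18\left[T_4+(1-\alpha)\tau_4L^{-\alpha}\right].$$

So the quantities

$$q=u^2+\tfrac23uv-\tfrac53,\qquad z=\tfrac23(uv-1) \tag{11}$$

are explicit functions of $L$. By (10), $q=h/P^2$ and $z=(1+h)/P^5$. Every $L$ with $u>0$ and $q\ge0$ therefore gives exactly one solution:

$$P^{-5}+qP^{-3}=z,\qquad H^2=qP^2,\qquad \beta=\frac{\Gamma L}{2Pu}. \tag{12}$$

With a dot denoting $d/d\ln L$,

$$\dot u=\tfrac14(\alpha-1)w,\qquad \dot q=\tfrac16(\alpha-1)uw\Delta,\qquad \dot z=\dot q-\tfrac12(\alpha-1)uw. \tag{13}$$

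### D. Static solutions

At $H=0$ we have $v/u=(2P^5+3)/(2P^5-2)$, and every $P>1$ occurs for suitable $T_4$ and $\tau_4$. For $\alpha>1$,

$$\Delta>0\iff 2(\alpha-5)P^5+3\alpha+5>0. \tag{14}$$

In this range $\Delta$ decreases with $L$, so by (13) $q$ has at most two zeros. When there are two, as found in [7] for $1<\alpha<5$, the one with smaller $P$ has $\Delta>0$ and the other has $\Delta<0$.

## III. MODIFIED FRIEDMANN EQUATION

Following [7], the Friedmann equation means the relation between $H^2$ and $\tau_3$ with all other input parameters fixed.

### A. First law

Stationarity of (4) under $W\to\lambda W$ gives $I=-3h\int W^2L\,dy$ on shell. Now vary $\tau_3$ at fixed $h$, letting $W(0)$ change. The physical quantities are then $H^2=h/W(0)^2$ and $M^2=2\pi\int W^2L\,dy/W(0)^2$. Hence $I=-3h^2M^2/2\pi H^2$, while $dI=-W(0)^4d\beta$. It follows that

$$d\!\left(\frac{M^2}{H^2}\right)=-\frac{d\tau_3}{3H^4}. \tag{15}$$

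This is the counterpart of the first law of [8], and it holds for any scalar sector.

On a branch with $M^2=M_0^2+M_1H^2+M_2H^4+\dots$, it integrates to

$$\tau_3-\bar\tau_3=3M_0^2H^2-M_2H^6+O(H^8), \tag{16}$$

where $\bar\tau_3$ is the static tension. The coefficient $M_1$ drops out. The absence of a $\rho^2$ correction, found in [7] by direct expansion without scalars, is therefore general.

### B. Exact relation without scalars

Equation (12) is the Friedmann equation in parametric form. Differentiating it, and using (13) and $uw=e\Gamma/2P^5$, we find

$$\frac{\dot P}{P}=\frac{(\alpha-1)e}{12}\left[3-(1-P^{-3})\Delta\right],\qquad \dot h=\frac{(\alpha-1)e\Gamma}{12}\left[\eta+\frac{e\Delta}{P^3}\right]. \tag{17}$$

We also have $\dot\beta/\beta=1-\dot u/u-\dot P/P+3\dot h/\Gamma$ and $1-\dot u/u=(\alpha-1)(1-\Delta)/4$. Therefore

$$\frac{\dot\beta}{\beta}=\frac{\alpha-1}{12}\,(1-P^{-3})(3-e+\eta+e\eta)\,(R-\Delta), \tag{18}$$

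where

$$R=\frac{3P^3\,(1-e+e\eta)}{(P^3-1)(3-e+\eta+e\eta)}\ge0. \tag{19}$$

For $\alpha>1$ and $H>0$, the turning points are exactly the solutions with $\Delta=R$.

## IV. FLUCTUATION ANALYSIS

### A. Perturbation equations

A scalar mode is a profile $X$ times a 4D function obeying $\Box\mathcal Y=m^2\mathcal Y$. We call it a tachyon if $m^2<0$, and call a solution stable if it has no tachyons.

We use longitudinal gauge, in which $\delta\mathcal G_{\mu\nu}\propto g_{\mu\nu}$ and there are no mixed 4D-internal components. The traceless jump condition then keeps the 4-brane at $y=Y$. For axisymmetric modes, the $\mu\theta$ equations and regularity set $\delta\mathcal G_{y\theta}=\delta\Theta=0$. This leaves

$$X=(a,b,n,\chi)=(\delta\ln W,\ \delta\ln L,\ \delta\ln N,\ \delta\phi).$$

Let $\mathcal X$ be the space of smooth $X$ on $[0,Y]$ with $b(0)=n(0)$, which fixes the deficit angle. Let $\mathcal A\subset\mathcal X$ consist of the pure warp perturbations $(a,0,0,0)$, written simply as $a$.

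The quadratic action is $-\pi\int d^4x\sqrt{-g}\,[K(\partial_\mu X,\partial^\mu X)+Q(X,X)]$. The form $Q$ is the Hessian of $I$:

$$\begin{aligned}Q(\tilde X,X)={}&\int\Omega\left(4\tilde a\,\delta E_g+\tilde b\,\delta E_\theta+\tilde n\,\delta E_y+\tilde\chi\,\delta E_\phi\right)+4\beta\tilde a\,(b-n)\big|_0\\&+W^4\left[4\tilde a\,\delta(U-Lp)+\tilde bL\,\delta(U_L-4u)+\tilde\chi\,\delta(U_\phi+L\phi')\right]_Y.\end{aligned} \tag{20}$$

Here $\delta$ is the variation along $X$, with primes read as $N^{-1}d/dy$. Reduction of the Ricci scalar gives the kinetic form

$$K(X,X)=\int W^2L\left[\chi^2-6a^2-6a(b+n)-2bn\right]. \tag{21}$$

We abbreviate $Q(X,X)$ as $Q(X)$, and define

$$\Sigma=2a+b+n,\qquad \Pi=3a'+b'+wb-pn+\phi'\chi,\qquad D=a'-wa-un+\tfrac14\phi'\chi. \tag{22}$$

Appendix A shows that

$$Q(\tilde a,X)=\int\left(-4\Omega\,\tilde a'\,\Pi+12hW^2L\,\tilde a\,\Sigma\right),\qquad \Omega\,\delta E_\theta=4(\Omega D)'. \tag{23}$$

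A radial diffeomorphism acts as $G_\xi=(u\xi,v\xi,\xi',\phi'\xi)$. It has

$$\Sigma=\frac{(W^2L\xi)'}{W^2L},\qquad \Pi=-\frac{3h\xi}{W^2},\qquad D=0. \tag{24}$$

We call $G_\xi$ pure gauge if $\xi(0)=\xi(Y)=0$. In that case $Q(G_\xi,X)=0$ and $K(G_\xi,X)=\int W^2L\,\xi\,\Pi[X]$. Also $K(\tilde a,X)=-3\int W^2L\,\tilde a\,\Sigma[X]$.

The traceless $\mu\nu$ equation is $\Sigma=0$ and the $\mu y$ equation is $\Pi=0$. These two conditions define the physical subspace $\mathcal P$. A mode is an $X\in\mathcal P$ that satisfies the remaining equations,

$$Q(\tilde X,X)=m^2K(\tilde X,X)\quad\text{for all }\tilde X\in\mathcal X. \tag{25}$$

When $\Sigma=0$ the kinetic form is positive:

$$K(X,X)=\int W^2L\,(4a^2+2\omega^2+\chi^2),\qquad \omega=\tfrac12(b-n). \tag{26}$$

### B. The reduced form

Let $\mathcal C\subset\mathcal X$ be defined by $\delta E_\theta=0$ and $a'(0)=0$. By (23), its elements obey $\Omega D=-\beta a_0$, where $a_0=a(0)$. Put

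$$\xi=a/u,\qquad \zeta=\chi-\psi a.$$

The data $a_0$, $\zeta(y)$, $\xi(Y)$ and $b(Y)$ can be chosen freely. Indeed, given any compatible $a(y)$, the constraint determines a smooth $n$, and it does not involve $b$.

Appendix A shows that on $\mathcal C$ the form $Q$ depends only on these data:

$$\begin{aligned}Q={}&Q_*+\beta a_0\left[8(b-v\xi)\big|_Y+2\psi\zeta\big|_Y-4\psi\zeta\big|_0-4\!\int\psi\zeta'\right]\\&+\beta a_0^2\left[4(1-\eta)-\psi(0)^2+\frac{4\beta}{\Omega u}\bigg|_Y\right].\end{aligned} \tag{27}$$

The first term is

$$Q_*=\int\Omega\left[\zeta'^2+\zeta V_{\phi\phi}\zeta+(\psi\zeta)(V_\phi\zeta)+\tfrac14T(\psi\zeta)^2\right]+\Omega\,\mathcal B\big|_Y, \tag{28}$$

with the boundary form

$$\begin{aligned}\mathcal B={}&\left[4u\left(vw+\frac{3h}{W^2}\right)+\phi'\phi''\right]\xi^2+2\phi''\zeta\,\xi-\frac u4(\psi\zeta)^2-8b\left(uw\xi-\tfrac14\phi'\chi\right)\\&+LU_{LL}b^2+2U_{L\phi}\,b\chi+\chi U_{\phi\phi}\chi/L.\end{aligned} \tag{29}$$

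So $Q_*$ is a Schrödinger form for $\zeta$, coupled to two boundary variables.

We will need one variant. If $D=0$ but $a'(0)$ is left free, then $a_0=0$ and

$$Q=Q_*-4\beta u'(0)\,\xi(0)^2. \tag{30}$$

### C. Counting the tachyons

The index of a quadratic form is the largest dimension of a subspace on which it is negative definite. Let $\mathcal N$ be the number of axisymmetric scalar tachyons, and let $\mathcal N_*$ be the index of $Q_*$. We relate them in four steps.

**Step 1: the sign of $Q$ on $\mathcal A$.** By (23), $Q(a)=-12\int(\Omega a'^2-2hW^2La^2)$. Let $t$ be a nonconstant regular solution of

$$-(\Omega t')'=\mu^2W^2L\,t,\qquad t'(Y)=0.$$

This is the profile of a Kaluza-Klein graviton of mass $\mu$. Take $X=G_\xi+\tfrac12\mu^2t$ with $\xi=W^2t'$. By (24) it has $\Sigma=0$ and $\Pi=\tfrac32(\mu^2-2h)t'$. Since $n=\xi'\not\equiv0$, eq. (26) gives

$$0<K(X,X)=K(G_\xi,X)=\tfrac32(\mu^2-2h)\int\Omega t'^2.$$

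Thus $\mu^2>2h$. This is the Higuchi bound, obtained by a version of the Lichnerowicz estimate for negative effective dimension [13].

It follows that for $h>0$, $Q$ is nondegenerate on $\mathcal A$ and has exactly one positive direction. For $h=0$ it is nonpositive, and the constant is null on all of $\mathcal X$.

**Step 2: the spectrum.** Let $\mathcal A^\perp$ be the $Q$-orthogonal complement of $\mathcal A$. By (23), it is defined by

$$(\Omega\Pi)'+3hW^2L\Sigma=0,\qquad \Omega\Pi=0\ \text{ at } y=0,Y. \tag{31}$$

In particular it contains $\mathcal P$.

Conversely, let $X\in\mathcal A^\perp$. For $h>0$, eq. (31) gives $\int_0^Y W^2L\Sigma=0$. For $h=0$ we arrange this by adding a constant to $a$. Then $\xi=-(W^2L)^{-1}\int_0^yW^2L\Sigma$ vanishes at both ends, and $X+G_\xi\in\mathcal P$ by (24).

So $Q$ has the same index on $\mathcal A^\perp$ as on $\mathcal P$. Appendix A shows that (25) is a self-adjoint problem on $\mathcal P$ with discrete spectrum. The min-max principle then gives

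$$\mathcal N=\operatorname{ind}Q|_{\mathcal A^\perp}.$$

**Step 3: comparison with $\mathcal C$.** We construct linear maps in both directions between $\mathcal A^\perp$ and $\mathcal C$, neither of which increases $Q$. Such a map is injective on any negative definite subspace, so the two indices must agree.

On $\mathcal A$ we have $\delta E_\theta=4W^{-5}[(W^5a')'+3hW^3a]$, which is a regular operator on $[0,Y]$. Let $a_*$ be its null solution with $a_*(0)=1$ and $a_*'(0)=0$. For $h>0$, choose $a_+\in\mathcal A$ with $Q(a_+)>0$ and $Q(a_+,a_*)\ne0$. This is possible because the positive vectors form an open set and $Q|_{\mathcal A}$ is nondegenerate.

*From $\mathcal A^\perp$ to $\mathcal C$.* Given $X\in\mathcal A^\perp$, solve $\delta E_\theta[X+\tilde a]=0$ with $(a+\tilde a)'(0)=0$. For $h>0$, add a multiple of $a_*$ to make $Q(a_+,\tilde a)=0$. Step 1 gives $Q(\tilde a)\le0$. Thus $X+\tilde a\in\mathcal C$ and

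$$Q(X+\tilde a)=Q(X)+Q(\tilde a)\le Q(X).$$

*From $\mathcal C$ to $\mathcal A^\perp$.* Given $Z\in\mathcal C$, put $Z_1=Z-\lambda a_+$, with $\lambda$ chosen so that $Q(a_*,Z_1)=0$. For $h=0$ take $Z_1=Z$. Solve for $k(y)$ the regular equation

$$J'+3h\left(W^3k+W^2L\,\Sigma[Z_1]\right)=0,\qquad J\equiv W^5k'+\Omega\,\Pi[Z_1], \tag{32}$$

with $k(Y)=J(Y)=0$. Multiplying by $a_*$ and integrating gives $4J(0)=Q(a_*,Z_1)=0$. Hence $k'(0)=0$. Now define

$$Z_2=G_\xi+(0,\,Wk/L,\,0,\,0),\qquad \xi=-\frac{k(0)}{\beta}\left(1-\frac yY\right).$$

The poles in its $b$ component cancel, and $k'(0)=0$ gives $b(0)=n(0)$. So $Z_2\in\mathcal X$. By (24), eq. (32) is precisely the condition (31) for $X=Z_1+Z_2$.

The perturbation $Z_2$ has $D=\zeta=0$ and $\xi(Y)=b(Y)=0$, so $Q(Z_2)\le0$ by (30). Equation (20) and the Bianchi identity (A1) give $Q(Z_2,Z)=[\Omega\xi\,\delta E_y[Z]]_0^Y$. This vanishes, because $\delta E_y[Z]$ is bounded when $Z\in\mathcal C$. Finally $Z+Z_2=X+\lambda a_+$, so

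$$Q(X)=Q(Z)+Q(Z_2)-\lambda^2Q(a_+)\le Q(Z).$$

We conclude that

$$\mathcal N=\operatorname{ind}Q|_{\mathcal C}. \tag{33}$$

**Step 4: the Friedmann equation.** Take a smooth family of backgrounds along which $\tau_3$ varies, and a point on it with $H>0$ and $dH^2\ne0$. Rescale $W$ along the family so that $h$ stays fixed, and let $Z$ be the tangent vector. It has $a_0=-dH^2/2H^2$. It solves all the linearized equations with $m^2=0$ obtained from (20), except that $\beta(b-n)|_0=d\beta$.

Change the $b$ component of $Z$ near the tip to obtain $\tilde Z\in\mathcal C$. By (20), such a change is $Q$-orthogonal to $\mathcal C$. For every $X\in\mathcal C$ we therefore have

$$Q(X,\tilde Z)=4a_0[X]\,d\beta,\qquad Q(\tilde Z)=\frac{dH^2\,d\tau_3}{\pi H^2}. \tag{34}$$

Thus $\mathcal C$ is the $Q$-orthogonal sum of $\tilde Z$ and the subspace $a_0=0$, on which $Q=Q_*$. This proves the **counting formula**

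$$\boxed{\ \mathcal N=\mathcal N_*+\begin{cases}1,& d\tau_3/dH^2<0,\\ 0,& d\tau_3/dH^2\ge0.\end{cases}\ } \tag{35}$$

At $H=0$ the null constant plays the role of $\tilde Z$, and $\mathcal N=\mathcal N_*$.

Three consequences hold for any scalar sector.

1. Every solution on which $H$ decreases with the tension is unstable.
2. Every turning point ($d\tau_3=0$, $dH^2\neq0$) carries an exactly massless mode. Indeed $Z$ then lies in the kernel of $Q$, and by step 2 it is gauge equivalent to an element of $\mathcal P$ with $a_0\ne0$. Conversely, by (34), a massless mode with $a_0\ne0$ forces $d\tau_3=0$. These are the modes that couple to the 3-brane.
3. Wherever $Q_*\ge0$, the turning point is exactly the threshold of the instability.

### D. Angular, vector and tensor modes

In this subsection we assume $\tau_3\ge0$, that is, $\beta\le1$.

A scalar mode proportional to $e^{ij\theta}$, with $j\neq0$, has two further components: $c=\delta\mathcal G_{y\theta}/2L$ and $\vartheta=\delta\Theta$. They add $2\int W^2L|c|^2+W^2L^3w|\vartheta|^2\big|_Y$ to (26), so $K$ stays positive.

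At the tip we require $a,\chi=O(y)$ and $b,n,c=O(y^{s-1})$ for some $0<s<1$, with each derivative costing one power of $y$. This class contains the regular modes of a cone, for which $a\sim y^{|j|/\beta}$ and $b,n,c=O(y^{|j|/\beta-2})$. In this class the tip terms that arise in contracting the field equations with a perturbation vanish as $y^s$.

A mode therefore obeys $Q(X)=m^2K(X,X)$. Since $\Sigma=0$, it also obeys $Q(\tilde a,X)=m^2K(\tilde a,X)=0$ for all $\tilde a=O(y)$.

To evaluate $Q$, remove $c$ and $\vartheta$ by the diffeomorphism $\epsilon\,\partial_\theta$, where $\epsilon'=2c/L$ and $\epsilon(Y)=\vartheta$. This preserves both $Q$ and the tip conditions. The metric is now diagonal, so the $\theta$ derivatives enter the action as the $y$ derivatives do in (4), with $L$ and $N$ exchanged. Treating real and imaginary parts separately,

$$Q_j=Q+j^2\int\frac{W^4}{L}\left(\chi^2-12a^2-8an\right). \tag{36}$$

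This form is nonpositive on $\mathcal A$. To see it, use (6) to write

$$\int\Omega a'^2=\int\Omega(a'-wa)^2+\Omega wa^2\big|_Y+\int\Omega\left(\frac{3h}{W^2}-w^2\right)a^2. \tag{37}$$

Also $0<Lw\le\beta\le|j|$, because $\Omega w$ decreases from $\beta$ and $W\ge1$. So $\int\Omega(a'^2+j^2a^2/L^2)\ge3h\int W^2La^2$, which implies $Q_j(a)\le0$.

Now choose $\tilde a$ so that $X+\tilde a$ has $D=0$ and $a(Y)=0$. The equation for its $a$ component is

$$(Wa/L)'=(W/L)\left(un-\tfrac14\phi'\chi\right)=O(y^{s-1}).$$

Hence $\tilde a=O(y)$ and $\xi(0)$ is finite. When $D=0$ we have $n=\xi'+\psi\zeta/4$. The integrand in (36) then equals $W^4\zeta^2/L-(4W^4u\xi^2/L)'$. Combining this with (30),

$$Q_j(X)\ \ge\ Q_j(X+\tilde a)=Q_*\big|_{\xi(Y)=0}+j^2\!\int\frac{W^4}{L}\zeta^2+\frac{4u'(0)}{\beta}(j^2-\beta^2)\,\xi(0)^2. \tag{38}$$

The right side is nonnegative if $\mathcal N_*=0$, and then $m^2\ge0$.

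The other two sectors never contain tachyons.

*Tensor modes* obey $\mu^2\int W^2L|t|^2=\int\Omega|\nabla t|^2$. By step 1 and (37), the massive ones satisfy the Higuchi bound.

*Vector modes* have $\delta\mathcal G_{\mu a}=A_a(y,\theta)V_\mu(x)$, with $V_\mu$ transverse. The traceless $\mu\nu$ equation and jump condition give $\nabla^a(W^2A_a)=0$ and $A_y(Y)=0$. The first of these says that the diffeomorphism $G_A$ generated by $A^a$ has $\Sigma=0$. The kinetic term is the usual Kaluza-Klein one, $-\tfrac\pi4F_{\mu\nu}F^{\mu\nu}\int L|A|^2$. The mass term is fixed by gauge invariance, since for $V_\mu=\partial_\mu\mathcal Y$ the perturbation is equivalent to the scalar one $-G_A\mathcal Y$. Hence

$$m^2=\frac{2K(G_A,G_A)}{\int L|A|^2}\ge0.$$

We conclude that for $\tau_3\ge0$, **a solution with $\mathcal N=0$ has no tachyon in any sector.**

### E. Unstabilized model

Take $\alpha>1$ and no bulk scalars. Then (27) is a form in the three variables $a_0$, $a_Y=u\xi(Y)$ and $b(Y)$. The coefficient of $b^2$ is positive. Minimizing over $b$, and using $3hP^2L/u=\beta\eta P^3$, leaves

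$$\frac{Q}{4\beta}=\frac\Delta e\,(e\,a_Y-a_0)^2+\eta P^3a_Y^2-\frac{1-e+e\eta}{e}\,a_0^2. \tag{39}$$

For $H>0$ its determinant is $e^{-1}(1-e)(3-e+\eta+e\eta)(\Delta-R)$. The coefficient of $a_Y^2$ is positive when $\Delta\ge R$. For $H=0$ we have $R=0$, and the form is $\Delta(a_Y-a_0)^2$. In both cases (33) gives

$$\boxed{\ \mathcal N=0\ \text{ if }\ \Delta\ge R,\qquad \mathcal N=1\ \text{ if }\ \Delta<R.\ } \tag{40}$$

The function $R$ has appeared independently here and in (18), as (35) requires. The result says that a solution is stable exactly when $d\tau_3/dL\ge0$, where $L$ is the radius of the 4-brane. For $H>0$, stability changes only at turning points.

For $\Delta>R$ there is no massless axisymmetric scalar either. Such a mode would lie in $\mathcal C$ and have $a_0=\xi(Y)=b(Y)=0$, after subtracting a constant if $H=0$. Then $\delta E_y=0$ in (A2) makes it pure gauge. An element of $\mathcal P$ of this kind has $K=0$, and so vanishes.

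For $\alpha>5$ and $P\gg1$, the condition $\Delta=R$ becomes $e=6/(\alpha+1)$, or

$$H^2=\frac{5(\alpha-5)}{2(\alpha+1)P^3}.$$

This agrees with the asymptotic threshold of [7].

Equations (14) and (40) also give two results that the large-$P$ approximation misses.

- For $1<\alpha<5$, the static solutions with $P^5<(3\alpha+5)/(10-2\alpha)$ are stable. These are the smaller of the two roots found in [7].
- For the Casimir value $\alpha=5$, the static radion has strictly positive mass squared at every finite $P$.

### F. Fluctuations with a Goldberger-Wise field

We now restore the scalars, and evaluate (27) on perturbations with $\zeta=0$ and $\xi(Y)=0$. These have $\chi(Y)=0$, so the stiffness of the brane potential does not enter. Using (8),

$$Q=(\alpha-1)\beta e\,b^2+8\beta a_0b+4\beta a_0^2\left[1-\eta-\tfrac14\psi(0)^2+\frac{w}{eu}\bigg|_Y\right]. \tag{41}$$

For $\alpha\le1$ this form always takes negative values. By (33), **every solution with $\alpha\le1$ is unstable, for any potentials and any $H$.** This includes the smeared 3-brane, $\alpha=1$.

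For $\alpha>1$, stability requires the determinant of (41) to be nonnegative:

$$\boxed{\ \frac{\alpha-5}{\alpha-1}+\frac wu\bigg|_Y\ \ge\ \frac{3H^2M^2}{2\pi-\tau_3}+e\left[\eta+\tfrac14\psi(0)^2\right].\ } \tag{42}$$

Every term on the right is nonnegative. For $\alpha<5$, stability thus requires $w/u\ge(5-\alpha)/(\alpha-1)$ at the 4-brane.

This is a bound on the warping. Equation (6) gives

$$\frac{d}{d\ln W}\frac uw=2+\left(5-\tfrac14\psi^2\right)\frac uw+\frac{3h}{W^2w^2},$$

and $u/w$ vanishes at the tip. Suppose that $\psi^2\le20-4\gamma$ throughout the bulk, for some $0<\gamma\le5$. This allows a gradient energy $\phi'^2/2$ of up to $(10-2\gamma)u^2$, which is comparable to the AdS vacuum energy. Then $u/w\ge2(W^\gamma-1)/\gamma$. Every stable solution with $1<\alpha<5$ must therefore obey

$$P^\gamma\le1+\frac{\gamma(\alpha-1)}{2(5-\alpha)}. \tag{43}$$

For $\gamma=5$ this is the exact static threshold of section IV E, so the bound is sharp. For $\alpha\le4$ and $\psi^2\le10$ it gives $P<1.9$.

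These conclusions disagree with the estimate in [7], based on [6], that the GW field stabilizes the strongly warped model. That estimate keeps terms of order $\phi'^2$ in the boundary condition for the metric perturbation. It omits the terms in $\phi'\chi$ and the backreaction on the background, which are of the same order. Equation (27) includes all of them.

## V. APPLICATION TO INFLATION ON THE BRANE

Reference [7] treats slow-roll inflation as a passage through the de Sitter solutions, with $\tau_3-\bar\tau_3$ replaced by the energy density $\rho$ of an inflaton $\varphi$. It attributes the curvature perturbation to $\varphi$ alone. We adopt the same two approximations.

The graviton zero mode is normalized by the Planck mass $M(H)$ of the inflating background, whereas [7] used the static value. The spectra are

$$P_t=\frac{2H^2}{\pi^2M^2(H)},\qquad P_s=\frac{H^4}{4\pi^2(\partial_t\varphi)^2}.$$

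Equation (15) gives $d\ln P_t/d\rho=\pi^2P_t/6H^4$. Energy conservation gives $d\rho/d\ln k=-3(\partial_t\varphi)^2$ at leading order, where $k$ is now the wave number. The tensor tilt is therefore

$$n_t=-\frac{\pi^2(\partial_t\varphi)^2}{2H^4}P_t=-\frac18\frac{P_t}{P_s}. \tag{44}$$

This is the standard consistency relation, whatever the shape of the Friedmann equation. The same cancellation is known in five dimensions [14], where it was traced to a differential relation equivalent to (15).

The deviation reported in [7] is thus absent within these approximations. Close to a turning point the approximations themselves fail, because the radion becomes massless. A two-field calculation is needed there.

## VI. CONCLUSION

We have reduced the stability problem for this braneworld to the sign of one explicit form and the slope of the Friedmann curve. The coincidence between the turning point and a massless radion, seen numerically in [7], is exact and survives arbitrary backreaction. For $\tau_3\ge0$, the axisymmetric scalar sector decides the stability of all modes.

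Without bulk scalars, eq. (40) classifies every solution with $\alpha>1$, and all solutions with $\alpha\le1$ are unstable. Scalars coupled to the 4-brane do not relax the requirement $\alpha\ge5$ for a strongly warped AdS throat.

Our results concern linear mode stability. The statement about angular modes uses the fluid description of the 4-brane matter, which need not capture the nonlocal response of a true Casimir energy. We have not treated scalars that couple to the 3-brane. Such a coupling is present in the original GW mechanism, and it is the natural way to try to evade (42).

## APPENDIX A: DETAILED DERIVATIONS

### 1. Linearized identities

Write $\delta u=a'-un$, $\delta v=b'-vn$ and $\delta p=3\delta u+\delta v$. Varying (5) gives

$$\begin{aligned}
\delta E_g&=\Omega^{-1}\left[\Omega(\delta p+\phi'\chi)\right]'+w\,\delta v-n(p'+\phi'^2)+6ha/W^2,\\
\delta E_\theta&=\Omega^{-1}\left[\Omega(4\delta u+\phi'\chi)\right]'-4w\,\delta u-n(4u'+\phi'^2)+12ha/W^2.
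\end{aligned}$$

Substitute $\delta p+\phi'\chi=\Pi-wb$ and $4\delta u+\phi'\chi=4(D+wa)$. Use (6) and its consequence $p'+\phi'^2=-vw-3h/W^2$. The result is

$$\Omega\,\delta E_g=(\Omega\Pi)'+3hW^2L\Sigma,\qquad \Omega\,\delta E_\theta=4(\Omega D)'.$$

At the ends, $\delta(U-Lp)|_Y=-L\Pi$ and $\beta(b-n)|_0=\Omega\Pi|_0$. Integrating (20) by parts now gives (23).

Reparametrization invariance of $I$ gives the Bianchi identity

$$\Omega\,(4u\,\delta E_g+v\,\delta E_\theta+\phi'\delta E_\phi)=(\Omega\,\delta E_y)'. \tag{A1}$$

### 2. The reduced form

Suppose $\Omega D=-\beta a_0$. For $y>0$, write $X=G_\xi+(0,B,\nu,\zeta)$, with $B=b-v\xi$ and $\nu=n-\xi'$. The constraint becomes

$$\nu=\tfrac14\psi\zeta+\nu_1,\qquad \nu_1=\frac{\beta a_0}{\Omega u}.$$

The $\delta E$'s are unaffected by $G_\xi$, so

$$\begin{aligned}\delta E_y&=4uB'-\phi'\zeta'+2T\nu+V_\phi\zeta,\\ \delta E_\phi&=V_{\phi\phi}\zeta-\Omega^{-1}(\Omega\zeta')'-\phi'(B-\nu)'+2\nu V_\phi.\end{aligned} \tag{A2}$$

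By (A1), the integrand of $Q(X)$ in (20) is $\Omega(\nu\,\delta E_y+\zeta\,\delta E_\phi)+(\Omega\xi\,\delta E_y)'$. The background obeys $u\psi'=V_\phi+T\psi/2$ and $u\nu_1'=T\nu_1/2$. With these relations the integrand becomes that of (28), plus $-4\beta a_0\psi\zeta'+F'$, where

$$F=\Omega\,(\xi\,\delta E_y-\zeta\zeta')+\beta a_0\,(4B+4\nu_1+3\psi\zeta).$$

To evaluate the boundary terms, put $\delta\pi=\chi'-n\phi'$ and use

$$\delta E_y=4p\,\delta u+4u\,\delta v+12ha/W^2-\phi'\delta\pi+V_\phi\chi.$$

*At the 4-brane,* the jump terms in (20) are

$$\Omega\left[-4a\Pi-4b\,\delta u+\chi(\delta\pi+\phi'b)+LU_{LL}b^2+2U_{L\phi}b\chi+\chi U_{\phi\phi}\chi/L\right].$$

Add $F(Y)$, and substitute

$$\Pi=\delta p+wb+\phi'\chi,\qquad \delta u=u'\xi-u\nu,\qquad \delta\pi=\zeta'-\nu\phi'+\phi''\xi.$$

The terms in $\delta v$ and $\zeta'$ cancel. The sum is $\Omega\mathcal B+\beta a_0(8B+2\psi\zeta+4\nu_1)$.

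*At the tip,* for $X\in\mathcal C$, we have $V_\phi=2u'\psi$ and $\Omega\xi\to\beta a_0/u'$. In addition,

$$\frac{\delta E_y}{u'}\to\frac{4a'}{u}-8n+4\eta a+2\psi\chi,\qquad B+\nu_1=b+n-a-\frac{a'}{u}-\tfrac14\psi\chi.$$

Therefore $-F(0)=\beta a_0\,[4(1-\eta)a_0-\psi^2a_0-4\psi\zeta]$. Collecting terms gives (27).

If instead $a_0=0$ with $a'(0)$ free, only the term $4v\,\delta u$ in $\delta E_y$ contributes at the tip. Then $-F(0)=-4\beta u'(0)\xi(0)^2$, which gives (30).

### 3. Discreteness of the spectrum

On $\mathcal P$ we have $b=\omega-a$ and $n=-\omega-a$. The constraint $\Pi=0$ reads

$$\omega'+2(u+v)\,\omega=-2a'-4ua-\phi'\chi. \tag{A3}$$

Its regular solution is

$$W^2\omega=-2W^2a+L^{-2}\int_0^yW^2L^2\,(4va-\phi'\chi).$$

So $\mathcal P$ is parametrized freely by $(a,\chi)$. By Hardy's inequality in the variable $y^2$, the norm of $\omega$ in $L^2(y\,dy)$ is bounded by that of $(a,\chi)$. Hence $K$ is equivalent to the squared $L^2(y\,dy)$ norm.

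Expanding (4) directly gives

$$\begin{aligned}Q={}&\int\Omega\left\{\chi'^2-12a'^2-8a'b'+2(4a+b-n)\left[\phi'\chi'-4pa'-4ub'\right]+\dots\right\}\\&-16\beta a_0^2+\dots\end{aligned}$$

The dots denote terms without derivatives, which have bounded coefficients or are evaluated at $Y$.

On $\mathcal P$, the term $-32\Omega vaa'$ integrates by parts to cancel $-16\beta a_0^2$. By (A3), the combination $-4a'^2-8a'(\omega'+2v\omega)$ equals $12a'^2$ plus terms of lower order. Since $uv$ is bounded,

$$Q=\int\Omega\,(12a'^2+\chi'^2)+\text{terms with at most one derivative}+\text{values at }Y.$$

Thus $Q$ is closed and bounded below on $H^1(y\,dy)$. This space embeds compactly in $L^2(y\,dy)$, and smooth functions are dense in it. A form with these properties has a complete set of eigenfunctions with discrete eigenvalues, and the number of negative eigenvalues equals its index on smooth functions [15].

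It remains to check that the eigenfunctions are modes. They satisfy (25) for $\tilde X\in\mathcal P$. Both sides of (25) vanish when $\tilde X$ lies in $\mathcal A$ or is pure gauge.

These three classes span $\mathcal X$. Indeed, for any $X$ one can choose $\tilde a$ so that $X+\tilde a$ satisfies (31). For $h>0$ this is possible because $2h$ is not a graviton eigenvalue, and for $h=0$ one takes $\tilde a'=-\Pi/3$. Step 2 then applies. So (25) holds weakly for all $\tilde X\in\mathcal X$.

Finally, consider the sum of the $\theta\theta$ and $yy$ equations, and the scalar equation. Together with (A3), they express $\Omega^{-1}(\Omega a')'$ and $\Omega^{-1}(\Omega\chi')'$ as combinations of $a,\omega,\chi$ with smooth coefficients. The logarithmic solution is not in $H^1$. Repeated integration from the tip therefore shows that each eigenfunction is smooth, with $a'(0)=\chi'(0)=0$.

## APPENDIX B: SYMBOLS USED IN THE PAPER

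| Symbol | Description | Definition |
|---|---|---|
| $W,L,N$ | metric functions | eq. (3) |
| $u,v,w,p,\Omega,T,\psi$ | background functions | section II A |
| $h,\beta,P$ | $H^2$, cone factor, warp factor at the 4-brane | section II A |
| $e,\eta,\Delta,R$ | stability parameters | eqs. (9), (19) |
| $Q,K$ | mass and kinetic forms | eqs. (20), (21) |
| $\Sigma,\Pi,D$ | linearized constraints | eq. (22) |
| $\mathcal X,\mathcal A,\mathcal P,\mathcal C$ | spaces of perturbations | sections IV A, IV B |
| $Q_*,\mathcal B$ | reduced form and its boundary part | eqs. (28), (29) |
| $\mathcal N,\mathcal N_*$ | number of axisymmetric tachyons, index of $Q_*$ | section IV C |
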